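\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The maximal number of simplicial cells\\ in a simple hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pd}{{\mathbb P}^d}
\newcommand{\Sd}{{\mathbb S}^d}
\newcommand{\A}{{\mathcal A}}
\newcommand{\sgn}{{\rm sgn}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We ask how many of the cells into which $n$ hyperplanes in general position divide real projective $d$-space can be simplices. The maximum is shown to be asymptotically equal to $\frac{2}{n}\binom{n}{d+1}$ in every fixed dimension, and more generally if $d/n$ tends to $0$ or to $1$. For all $n\ge d+3$, this expression is correct within a factor of two. In the plane, there are arbitrarily large arrangements in which every edge belongs to a triangle. We prove that this has no counterpart in any dimension $d\ge 3$, where the unavoidable loss is of exact order $n^{d-1}$. We further determine the limiting frequencies of all combinatorial types of cells in nearly extremal arrangements.
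\end{abstract}

\section{Introduction}\label{sec1}

``Every simple oriented matroid has a full-dimensional simplicial cell.'' This is the wording in \cite{GK26} of a conjecture of Las Vergnas, which is refuted there. For hyperplanes, the question of how few simplicial cells there can be has long been answered. Shannon \cite{Sha79} proved that $n\ge d+2$ hyperplanes in general position in the real projective space $\Pd$ determine at least $n$ simplicial cells, and this bound is attained. The opposite question, of how many there can be, has mainly been studied in the plane; we refer to Gr\"unbaum \cite{Gru72} for its early history. A count of edges shows that $n\ge 4$ lines in general position determine at most $n(n-1)/3$ triangles. F\"uredi and Pal\'asti \cite{FP84} found arrangements with at least $n(n-3)/3$ triangles, and so determined the maximum asymptotically. The upper bound is attained for infinitely many $n$. This was shown by Harborth \cite{Har85} and Roudneff \cite{Rou86} for pseudolines, and by Forge and Ram\'irez Alfons\'in \cite{FR98} for lines.

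In higher dimensions, simplicial cells are of interest also because they correspond to the mutations of a uniform oriented matroid, see Roudneff and Sturmfels \cite{RS88}. That their number can be of order $n^d$ is seen by perturbing $d+1$ families of parallel hyperplanes, as is done for the enumeration of oriented matroids in \cite[Sect.~7.4]{BLSWZ99}. Each point lying on $d+1$ of the hyperplanes then turns into a simplex. However, there are at most $(n/(d+1))^d$ such points, whereas the count of edges allows for about $2n^d/(d+1)!$ simplices. The two constants differ by a factor exponential in $d$. We are not aware of an earlier determination of the true constant for any $d\ge 3$. In this paper, we determine it for all $d$.

An arrangement $\A$ of $n$ hyperplanes in $\Pd$ is {\em simple} if no $d+1$ of them have a common point. Its {\em cells} are the closures of the components of the complement. They are simple polytopes, and their faces are called the faces of $\A$. Let $s(\A)$ be the number of cells that are simplices, and let $s(n,d)$ be the maximum of $s(\A)$ over all simple arrangements of $n$ hyperplanes in $\Pd$.

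\vspace{2mm}

\noindent{\bf Convention.} All arrangements are simple, and $n\ge d+3$.

\begin{theorem}\label{T1}
For $d\ge 2$,
$$ \frac{2}{n}\binom{n}{d+1}\le s(n,d)\le \frac{2}{\max\{n-d,\,d+2\}}\binom{n}{d+1}.$$
In particular, if $d=d(n)$ is such that $d/n\to 0$ or $d/n\to 1$, then
$$ s(n,d)\sim \frac{2}{n}\binom{n}{d+1}\quad\mbox{as }n\to\infty.$$
\end{theorem}

For fixed $d$, this says that $s(n,d)\sim 2n^d/(d+1)!$. The upper bound is the familiar count of edges, combined with Gale duality. The arrangements giving the lower bound extend those of \cite{FP84}. Their normal vectors form a coset of a finite subgroup of a rational curve with an isolated double point. Such cosets were used by Lin and Swanepoel \cite{LS20}, in their work on the orchard problem in higher dimensions, to make many $(d+1)$-tuples dependent. We use a coset halfway between two of that kind. The simplices are then indexed by two of the residue class codes of Graham and Sloane \cite{GS80}.

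If $d/n$ tends to a number in $(0,1)$, then Theorem \ref{T1} determines $s(n,d)$ only within a factor less than two, and we have not been able to close this gap.

Let us write
$$ M(n,d):=\frac{2}{d+1}\binom{n}{d}=\frac{2}{n-d}\binom{n}{d+1}.$$
As we shall see, $s(\A)/M(n,d)$ is the proportion of the edges of $\A$ that belong to a simplicial cell. By \cite{FR98}, we have $s(n,2)=M(n,2)$ for infinitely many $n$. The next theorem shows that this is a peculiarity of the plane.

\begin{theorem}\label{T2}
For $d\ge 3$,
$$ \frac{1}{26(n-d+1)}\le 1-\frac{s(n,d)}{M(n,d)}\le \frac{d}{n}.$$
Thus, for fixed $d\ge 3$, the difference $M(n,d)-s(n,d)$ is of exact order $n^{d-1}$.
\end{theorem}

We do not know the best constant in this second order term. Nor do we treat arrangements that are not simple; for these, the planar case is due to Roudneff \cite{Rou96}.

For fixed $d$ and large $n$, an arrangement has about $\binom{n}{d}$ cells, so that at best a proportion $2/(d+1)$ of them are simplices. It turns out that an arrangement coming close to this proportion has almost no freedom left for its other cells. To describe them, we define the $d$-polytopes
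$$ P_j:=\left\{x\in[0,1]^{d+1}: x_1+\dots+x_{d+1}=j+\tfrac12\right\},\qquad j=0,\dots,d.$$
Here $P_0$ is a simplex, and $P_j$ is congruent to $P_{d-j}$.

\begin{theorem}\label{T3}
Let $d\ge 3$ be fixed. Let $\A_n$ be an arrangement of $n$ hyperplanes in $\Pd$, and suppose that $s(\A_n)/s(n,d)\to 1$ as $n\to\infty$. Then the proportion of the cells of $\A_n$ that are combinatorially equivalent to $P_j$ tends to
$$ \left\{\begin{array}{ll} 2/(d+1) & \mbox{if } 0\le j<d/2,\\[1mm] 1/(d+1) & \mbox{if } j=d/2,\end{array}\right.$$
and the proportion of all other cells tends to $0$.
\end{theorem}

For example, in three dimensions asymptotically half of the cells are tetrahedra, and the other half are truncated tetrahedra.

The Euclidean version of the planar question is known as the Kobon triangle problem. Let $k(n,d)$ be the largest number of bounded simplicial cells determined by $n$ hyperplanes in general position in $\R^d$.

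\begin{theorem}\label{T4}
For $d\ge 2$,
$$ \frac{2}{n+1}\binom{n}{d+1}\le k(n,d)\le\frac{2}{n-d+1}\binom{n}{d+1}.$$
\end{theorem}

Finally, let $p(n,d)$ be the largest possible probability, over all arrangements of $n$ hyperplanes in $\Pd$, that a uniformly chosen cell is a simplex. As a consequence of Theorem \ref{T1}, its decay changes from the order $1/d$ to an exponential one when $d/n$ passes $1/2$.

\begin{theorem}\label{T5}
Let $n=n(d)$ be such that $d/n\to\delta$ as $d\to\infty$. If $0\le\delta<1/2$, then
$$ \frac{2(1-2\delta)}{1-\delta}\le\liminf_{d\to\infty} d\cdot p(n,d)\le\limsup_{d\to\infty} d\cdot p(n,d)\le\frac{2(1-2\delta)}{(1-\delta)^2}.$$
If $1/2<\delta\le 1$, then (with $0^0:=1$)
$$ \lim_{d\to\infty}p(n,d)^{1/n}=\frac{1}{2\delta^\delta(1-\delta)^{1-\delta}}<1.$$
\end{theorem}

Section \ref{sec2} contains the standard facts on simplicial cells that we need. In Section \ref{sec3}, we study the two-dimensional faces of an arrangement. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec4}, Theorem \ref{T3} in Section \ref{sec5}, and the last two theorems in Section \ref{sec6}.

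\section{Preliminaries}\label{sec2}

In this section, we admit also $d=1$. We put $r:=d+1$ and $[n]:=\{1,\dots,n\}$. An arrangement $\A$ is given by linear forms $a_1,\dots,a_n$ on an $r$-dimensional real vector space, any $r$ of which are linearly independent. By Schl\"afli's formula (see \cite[Sect.~8.2.1]{SW08}), the number of its cells is
\begin{equation}\label{2.1}
 c(n,d):=\sum_{i=0}^d\binom{n-1}{i}.
\end{equation}
The {\em lines} and the {\em planes} of $\A$ are the intersections of $d-1$, respectively $d-2$, of its hyperplanes. Each line carries $n-d+1\ge 4$ vertices and equally many edges. Each vertex lies on $d$ lines and in $2^d$ cells, and these cells correspond to the ways of selecting, on each of the $d$ lines, one of the two edges at the vertex. When we speak of the sides of a hyperplane, we refer to the lifted arrangement of great spheres in $\Sd$.

For an $r$-element set $B\subset[n]$ and for $g\in[n]\setminus B$, we write
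$$ a_g=\sum_{e\in B}x_B(e,g)\,a_e.$$
All these coefficients are different from zero. If $(v_e)_{e\in B}$ is the basis dual to $(a_e)_{e\in B}$, then $x_B(e,g)=a_g(v_e)$.

The following two lemmas are well known (compare \cite{RS88} and \cite[Sect.~7.3]{BLSWZ99}). We include the short proofs.

\begin{lemma}\label{L1}
The hyperplanes with indices in $B$ are the facet hyperplanes of a simplicial cell if and only if there are signs $\alpha_e,\beta_g\in\{-1,1\}$ with
\begin{equation}\label{2.2}
 \sgn x_B(e,g)=\alpha_e\beta_g\qquad\mbox{for all } e\in B,\ g\in[n]\setminus B.
\end{equation}
In this case, the cell is unique. Moreover, $s(n,d)=s(n,n-d-2)$.
\end{lemma}

\begin{proof}
The hyperplanes with indices in $B$ divide $\Pd$ into the simplices represented by the cones ${\rm pos}\{\alpha_ev_e:e\in B\}$. Here $\alpha\in\{-1,1\}^B$, and $\alpha$ and $-\alpha$ give the same simplex. This simplex is not cut by the hyperplane $a_g=0$ if and only if the sign of $\alpha_ex_B(e,g)$ is independent of $e$. This proves the criterion. Any single index $g$ determines $\alpha$ up to sign, which gives the uniqueness.

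Let $b_1,\dots,b_n\in\R^{n-r}$ be the columns of a matrix whose rows are a basis of the space of linear dependences of $a_1,\dots,a_n$. Then $\sum_j a_j(y)b_j=0$ for all $y$, and the choice $y=v_e$ gives
$$ b_e=-\sum_{g\notin B}x_B(e,g)\,b_g\qquad\mbox{for }e\in B.$$
Hence, any $n-r$ of the vectors $b_j$ form a basis, and these vectors define a simple arrangement in dimension $n-r-1=n-d-2$. The set $[n]\setminus B$ satisfies (\ref{2.2}) for this arrangement if and only if $B$ does so for $\A$. Thus $s(n,d)\le s(n,n-d-2)$, and equality follows by symmetry.
\end{proof}

We call an edge of $\A$ {\em covered} if it belongs to a simplicial cell, and {\em free} otherwise.

\begin{lemma}\label{L2}
Each edge belongs to at most one simplicial cell, and the proportion of covered edges is $s(\A)/M(n,d)$. Two different simplicial cells of the lifted arrangement with a common vertex $v$ lie on opposite sides of every hyperplane through $v$.
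\end{lemma}

\begin{proof}
An edge lies in $d-1$ hyperplanes, and each of its two endpoints lies in one further hyperplane. A simplicial cell containing the edge has these $d+1$ hyperplanes as its facet hyperplanes, and it is unique by Lemma \ref{L1}. So there are $\binom{d+1}{2}s(\A)$ covered edges, while the number of all edges is $d\binom{n}{d}=\binom{d+1}{2}M(n,d)$. Two simplicial cells at $v$ have no common edge, hence they select different edges on each line through $v$. This is the last assertion.
\end{proof}

\section{Auxiliary results on two-dimensional faces}\label{sec3}

Throughout this section, $d\ge 3$. A two-dimensional face of $\A$ is briefly called a {\em polygon}, and $|Q|$ denotes the number of sides of the polygon $Q$. A polygon is a {\em covered triangle} if it is a face of a simplicial cell. It is {\em surrounded} if it is not a covered triangle, but all its edges are covered. The covered triangles and the surrounded hexagons are called {\em regular}, and all other polygons are called {\em irregular}.

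We fix a plane $E$ of $\A$. The hyperplanes not containing $E$ induce in it a simple arrangement of
$$ N:=n-d+2\ge 5$$
lines. Let $u$ be the number of free edges in $E$. A cell containing an edge of $E$ has exactly one two-dimensional face that lies in $E$ and contains this edge. By Lemma \ref{L2}, we therefore have:
\begin{equation}\label{3.1}
\mbox{each covered edge in $E$ belongs to exactly one covered triangle in $E$.}
\end{equation}
In particular, all neighbors in $E$ of a surrounded polygon are covered triangles.

The following lemma is the place where the assumption $d\ge 3$ enters.

\begin{lemma}\label{L3}
If $Q$ is a surrounded polygon, then $|Q|$ is even and at least $6$.
\end{lemma}

\begin{proof}
Let $Q\subset E$. We work in $\Sd$. Since $d\ge 3$, some hyperplane $H$ of $\A$ contains $E$. To each edge of $Q$ we assign the side of $H$ on which its simplicial cell lies. The simplicial cells of two consecutive edges are different, since otherwise $Q$ would be a face of this cell. They have a common vertex in $H$, hence they lie on opposite sides of $H$, by Lemma \ref{L2}. So the assigned sides alternate along the boundary of $Q$, and $|Q|$ is even.

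Suppose that $Q$ is a quadrilateral, with sides on the great circles $L_1,L_2,L_3,L_4$, in this order. The triangles adjacent to $Q$ along $L_2$ and along $L_4$ both have their two other sides on $L_1$ and $L_3$. The edges that these two triangles and $Q$ have on $L_1$ form an arc of three edges, which begins and ends on $L_3$. But the two points of $L_1\cap L_3$ divide $L_1$ into arcs of $N-1\ge 4$ edges, a contradiction.
\end{proof}

By Euler's relation, large polygons must be compensated by small ones, and by Lemma \ref{L3} the latter require free edges. This leads to the next estimate.

\begin{lemma}\label{L4}
The irregular polygons in $E$ satisfy
$$ \sum_{Q\subset E\ {\rm irregular}}|Q|\le 26u.$$
\end{lemma}

\begin{proof}
The plane $E$ contains $m:=N(N-1)$ edges and $m/2+1$ polygons. By (\ref{3.1}), exactly $(m-u)/3$ of these are covered triangles. Hence, there are $m/6+u/3+1$ other polygons, and together they have $2m-(m-u)=m+u$ sides. The sum of $|Q|-6$ over them is $-u-6$. Since hexagons do not contribute to this sum, we obtain
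\begin{equation}\label{3.2}
 \sum_{Q\subset E\ {\rm irregular}}(|Q|-6)=-u-6.
\end{equation}
Let $i$ be the number of polygons in $E$ that have a free edge, so that $i\le 2u$. Let $\ell$ be the number of the remaining irregular polygons in $E$. These are surrounded and have at least $8$ sides, by Lemma \ref{L3}. Therefore, (\ref{3.2}) gives $2\ell-3i\le -u-6$ and thus $2\ell\le 5u$. Using (\ref{3.2}) again, we get
$$ \sum_{Q\subset E\ {\rm irregular}}|Q|=6i+6\ell-u-6\le 12u+15u-u,$$
as asserted.
\end{proof}

\begin{lemma}\label{L5}
Every line of $\A$ in $E$ contains an edge of an irregular polygon in $E$.
\end{lemma}

\begin{proof}
We lift $E$ to a two-dimensional sphere. Suppose that all its polygons with an edge on the great circle $L$ are regular. We choose a closed hemisphere $S$ bounded by $L$ and consider the polygons in $S$ with an edge on $L$, in their cyclic order. Two consecutive ones share an edge, which is covered. By (\ref{3.1}), exactly one of the two is a covered triangle. So the polygons form a cyclic sequence $Q_1,T_1,Q_2,T_2,\dots$ of surrounded hexagons $Q_i$ and covered triangles $T_i$.

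Let $q_i$ be the vertex of $T_i$ not on $L$. Three of the four polygons at $q_i$ are $Q_i,T_i,Q_{i+1}$. The fourth one, $T_i'$, lies in $S$ and shares an edge with each of $Q_i$ and $Q_{i+1}$. Since $Q_i$ is surrounded, $T_i'$ is a triangle. The edges of $Q_i$ are, in cyclic order,
$$ Q_i\cap L,\quad Q_i\cap T_i,\quad Q_i\cap T_i',\quad y_i,\quad Q_i\cap T_{i-1}',\quad Q_i\cap T_{i-1},$$
where $y_i$ denotes the edge opposite to $Q_i\cap L$. Let $z_i$ be the edge of $T_i'$ opposite to $q_i$.

The edges $y_i$, $Q_i\cap T_i'$, $z_i$ have a common vertex, and they are consecutive among the four edges at this vertex. Hence, $z_i$ is the straight continuation of $y_i$. In the same way, $y_{i+1}$ is the straight continuation of $z_i$. The closed path $y_1,z_1,y_2,z_2,\dots$ therefore runs through a full great circle. This circle is contained in $S$, so it must be $L$. But $y_1$ does not lie on $L$, a contradiction.
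\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec4}

\noindent{\em Proof of Theorem} \ref{T1}.

Lemma \ref{L2} gives $s(n,d)\le M(n,d)=\frac{2}{n-d}\binom{n}{d+1}$. Together with Lemma \ref{L1}, it also gives
$$ s(n,d)=s(n,n-d-2)\le M(n,n-d-2)=\frac{2}{d+2}\binom{n}{d+1}.$$

We turn to the lower bound. For $B\subset[n]$, let $\Sigma B$ denote the sum of the elements of $B$. By averaging over the residues modulo $n$, we find an integer $c$ such that at least $\frac{2}{n}\binom{n}{r}$ of the $r$-element sets $B\subset[n]$ satisfy
\begin{equation}\label{4.1}
 \Sigma B\equiv c\quad\mbox{or}\quad \Sigma B\equiv c-1\pmod n.
\end{equation}
We put
$$ \theta:=\frac{\pi}{n}\left(\frac12-c\right),\qquad t_j:=\frac{\pi j}{n}\quad\mbox{for }j\in[n].$$
Let $F$ be the real vector space of all functions
$$ f(t)=\sum_{k\in\{-r,-r+2,\dots,r\}}\gamma_k\exp({\rm i}kt)\qquad\mbox{with } \gamma_{-k}=\overline{\gamma_k}\ \mbox{ and }\ \gamma_r\in\R\cdot {\rm i}^{-r}\exp({\rm i}\theta).$$
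The coefficients with $|k|<r$ contribute $r-1$ real parameters, hence $\dim F=r$. We define linear forms on $F$ by $a_j(f):=f(t_j)$ for $j\in[n]$.

Let $B\subset[n]$ be any $r$-element set, and put
$$ \sigma:=\theta+\sum_{b\in B}t_b=\frac{\pi}{n}\left(\Sigma B-c+\frac12\right).$$
Note that $\sigma\notin\pi\Z$. For $e\in B$, we consider the function
$$ f_e(t):=\sin(t-t_e+\sigma)\prod_{b\in B\setminus\{e\}}\sin(t-t_b).$$
It is real, it involves only the frequencies $-r,-r+2,\dots,r$, and its coefficient of $\exp({\rm i}rt)$ is $(2{\rm i})^{-r}\exp({\rm i}\theta)$. Thus $f_e\in F$. Further, $f_e(t_b)=0$ for $b\in B\setminus\{e\}$, and $f_e(t_e)\not=0$ since $\sin\sigma\not=0$. It follows that the forms $a_e$, $e\in B$, are linearly independent, and that the functions $f_e/f_e(t_e)$ form the dual basis. As $B$ was arbitrary, $a_1,\dots,a_n$ define a simple arrangement in $\Pd$. For $g\notin B$, we obtain
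\begin{equation}\label{4.2}
 x_B(e,g)=\frac{f_e(t_g)}{f_e(t_e)}=\frac{1}{f_e(t_e)}\cdot\prod_{b\in B}\sin(t_g-t_b)\cdot\frac{\sin(t_g-t_e+\sigma)}{\sin(t_g-t_e)}.
\end{equation}

Now suppose that $B$ satisfies (\ref{4.1}). Then $\sigma=m\pi\pm\pi/(2n)$ with an integer $m$. The distance of $t_g-t_e$ from $\pi\Z$ is at least $\pi/n$. Hence, the last quotient in (\ref{4.2}) has the sign $(-1)^m$, for all $e\in B$ and $g\notin B$. Of the other two factors, the first does not depend on $g$, and the second does not depend on $e$. So (\ref{2.2}) holds, and by Lemma \ref{L1} the set $B$ determines a simplicial cell. Different sets $B$ determine different cells, which proves that $s(n,d)\ge\frac{2}{n}\binom{n}{d+1}$.

The quotient of the two bounds is $n/\max\{n-d,d+2\}$. It is less than $2$, and it tends to $1$ if $d/n\to0$ or $d/n\to 1$. \hfill$\Box$

\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T2}.

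The right-hand inequality follows from Theorem \ref{T1}, since
$$ \frac{2}{n}\binom{n}{d+1}=\left(1-\frac{d}{n}\right)M(n,d).$$

Let $\A$ be any arrangement, and let $E$ be one of its planes, with $N=n-d+2$ lines and $u$ free edges. Lemmas \ref{L5} and \ref{L4} show that
$$ N\le\sum_{Q\subset E\ {\rm irregular}}|Q|\le 26u.$$
Among the $N(N-1)$ edges in $E$, the proportion of free edges is therefore at least $1/(26(N-1))$. Every edge of $\A$ lies in exactly $d-1$ planes, so the same estimate holds for the proportion of free edges in $\A$. By Lemma \ref{L2}, this proportion is $1-s(\A)/M(n,d)$. \hfill$\Box$

\section{The cells of nearly extremal arrangements}\label{sec5}

We prepare the proof of Theorem \ref{T3} by a local characterization of the polytopes $P_j$. Let us say that a vertex of a simple $d$-polytope is {\em split} if the edges at this vertex fall into two classes, one of which may be empty, with the following property: two edges from the same class span a triangular face, and two edges from different classes span a hexagonal face.

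The polytope $P_j$ is simple, since its hyperplane contains no vertex of the cube. A vertex of $P_j$ has $j$ coordinates $1$, one coordinate $1/2$, and $d-j$ coordinates $0$. Hence, the number of vertices is
\begin{equation}\label{5.1}
 f_0(P_j)=(d+1)\binom{d}{j}.
\end{equation}
The edges at a vertex correspond to its $d$ integer coordinates. Two of them span a section of the cube $[0,1]^3$ with coordinate sum $1/2$, $3/2$ or $5/2$, according as none, one or both of the two coordinates are equal to $1$. These sections are a triangle, a hexagon and a triangle, respectively. So every vertex of $P_j$ is split, with classes of sizes $j$ and $d-j$.

\begin{lemma}\label{L6}
For each $d\ge 3$ there is a number $\rho=\rho(d)$ with the following property. Let $P$ be a simple $d$-polytope and $v$ a vertex of $P$. Suppose that all vertices at graph distance at most $\rho$ from $v$ are split, and that the classes at $v$ have sizes $j$ and $d-j$. Then $P$ is combinatorially equivalent to $P_j$.
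\end{lemma}

\begin{proof}
We use the standard method of a developing map. A {\em match} consists of a vertex $q$ of $P_j$, a split vertex $w$ of $P$, and a bijection from the edges at $q$ to the edges at $w$ which respects the partitions into classes. Under a match, corresponding pairs of edges span faces with equally many sides. By assumption, there is a match between some vertex $q_0$ of $P_j$ and $v$.

A match can be transported along an edge $e=qq'$ of $P_j$, as follows. Let $\tilde e=ww'$ be the image of $e$. The two-dimensional faces containing $e$ set up a bijection between the other edges at $q$ and the other edges at $q'$, and similarly for $\tilde e$. By composition, and by mapping $e$ to $\tilde e$, we obtain a bijection from the edges at $q'$ to the edges at $w'$. It maps the edges spanning a triangle with $e$ onto the edges spanning a triangle with $\tilde e$. If $w'$ is split, it is therefore again a match. Hence, our initial match can be transported along every path of length at most $\rho$ that starts at $q_0$.

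Transport along an edge and back restores a match. So does transport around a two-dimensional face $G$ of $P_j$. Indeed, the image path runs around a face $\tilde G$ of $P$ with the same number of sides, so the vertex and the images of the two edges in $G$ are restored. Each other edge at a vertex of $G$ is determined by the three-dimensional face that it spans with $G$. This face does not change under transport along an edge of $G$, and the same holds for $\tilde G$.

The $2$-skeleton of $P_j$ is simply connected. Therefore, two paths from $q_0$ with the same endpoint can be transformed into each other by finitely many insertions and deletions of closed paths of the two kinds just considered. We fix such a transformation for each of the finitely many pairs of such paths with lengths at most $f_0(P_j)$, and for each $j$. Let $\rho$ be the largest length of a path occurring in this way.

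Then each vertex $q$ of $P_j$ receives a well-defined match, with a vertex $\varphi(q)$ of $P$, and these matches are compatible with the transport along every edge. Thus $\varphi$ extends to a cellular map from the $2$-skeleton of $P_j$ to that of $P$, which maps faces isomorphically and is bijective on the edges and on the two-dimensional faces at each vertex. This is a covering map. Both skeletons are connected and simply connected, so it is an isomorphism. By the theorem of Blind and Mani-Levitska \cite{BM87}, simple polytopes with isomorphic graphs are combinatorially equivalent.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T3}.

By Theorem \ref{T1}, we have $s(\A_n)/M(n,d)\to 1$. Hence, $\A_n$ has $o(n^d)$ free edges, by Lemma \ref{L2}. Summing the inequality of Lemma \ref{L4} over all planes, we see that only $o(n^d)$ vertices lie in irregular polygons. We call a vertex {\em deep} if its distance, in the graph of $\A_n$, from each of these vertices is greater than $\rho(d)$. The graph is regular of degree $2d$, so all but $o(n^d)$ of the $\binom{n}{d}$ vertices are deep.

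Let $w$ be a vertex that lies in no irregular polygon. Then all $2d$ edges at $w$ are covered. By Lemma \ref{L2}, there are exactly two simplicial cells at $w$, and each of them contains one edge on every line through $w$. Let $P$ be any cell containing $w$. We classify its edges at $w$ according to the simplicial cell to which they belong. Two edges of the same class span a face of this simplex, and thus a triangle. Two edges of different classes span a regular polygon which, by Lemma \ref{L2}, is not a covered triangle, and thus a hexagon. So $w$ is a split vertex of $P$. For $j=0,\dots,d$, exactly $\binom{d}{j}$ of the cells at $w$ share $j$ edges at $w$ with the first of the two simplices.

Let $0\le j\le d/2$, and put $m_j:=2$ if $j<d/2$ and $m_j:=1$ if $j=d/2$. By (\ref{5.1}), the polytopes $P_j$ with $j\le d/2$ are pairwise inequivalent. Lemma \ref{L6} now shows that each deep vertex lies in exactly $m_j\binom{d}{j}$ cells equivalent to $P_j$. Any other vertex lies in at most $2^d$ such cells. If $c_j$ denotes the number of these cells in $\A_n$, then counting incidences gives
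$$ c_j\,(d+1)\binom{d}{j}=m_j\binom{d}{j}\binom{n}{d}+o(n^d).$$
By (\ref{2.1}), we have $c(n,d)\sim\binom{n}{d}$, and hence $c_j/c(n,d)\to m_j/(d+1)$. These limits add up to $1$, which also gives the last assertion. \hfill$\Box$

\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{sec6}

\noindent{\em Proof of Theorem} \ref{T4}.

Hyperplanes in general position in $\R^d$ extend to a simple arrangement in $\Pd$, and the bounded cells remain cells. There are $(n-d)\binom{n}{d-1}$ bounded edges, so Lemma \ref{L2} yields
$$ k(n,d)\le (n-d)\binom{n}{d-1}\binom{d+1}{2}^{-1}=\frac{2}{n-d+1}\binom{n}{d+1}.$$

Conversely, take an arrangement of $n+1$ hyperplanes in $\Pd$ with $s(n+1,d)$ simplicial cells. Some hyperplane carries a facet of at most a proportion $(d+1)/(n+1)$ of them. It is disjoint from the others, since the arrangement is simple. Taking it as the hyperplane at infinity and using Theorem \ref{T1}, we obtain
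$$ k(n,d)\ge\frac{n-d}{n+1}\cdot\frac{2}{n+1}\binom{n+1}{d+1}=\frac{2}{n+1}\binom{n}{d+1}.$$
This completes the proof. \hfill$\Box$

\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T5}.

We have $p(n,d)=s(n,d)/c(n,d)$, and Theorem \ref{T1} gives
\begin{equation}\label{6.1}
 \frac{2}{d+1}\binom{n-1}{d}\le s(n,d)\le\frac{n}{n-d}\cdot\frac{2}{d+1}\binom{n-1}{d}.
\end{equation}
If $\delta<1/2$, then
$$ \binom{n-1}{d}^{-1}\sum_{i=0}^{d-1}\binom{n-1}{i}\to\frac{\delta}{1-2\delta}\quad\mbox{as }d\to\infty,$$
by \cite[Lemma 4]{HS20}. Thus $c(n,d)/\binom{n-1}{d}\to(1-\delta)/(1-2\delta)$, and the first assertion follows from (\ref{6.1}). If $\delta>1/2$, then $2^{n-2}\le c(n,d)\le 2^{n-1}$ for large $d$. Stirling's formula gives $\binom{n-1}{d}^{1/n}\to\delta^{-\delta}(1-\delta)^{-(1-\delta)}$, and (\ref{6.1}) yields the second assertion. \hfill$\Box$

\end{document}
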